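# Lagrangian tori generate the zero-cycles of a mirror K3 surface

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $X$ be a symplectic K3 surface which is homologically mirror to a projective K3 surface $Y$. We prove that the whole group of degree-zero $0$-cycles on $Y$ is generated by the small deformations of any one Maslov-zero Lagrangian torus in $X$. Under a lattice condition, which the mirror quartic and mirror double plane satisfy, it follows that mirror symmetry holds without split-closure, and that the Lagrangian cobordism group of $X$ surjects onto $\mathrm{CH}_*(Y)$. We also show that O'Grady's filtration agrees, up to a linear reindexing, with the filtration by Lagrangian genus. The main step is a moving lemma for $0$-cycles on non-Archimedean K3 surfaces.

## 1. Introduction

### 1.1. Context

Let $(X,\omega)$ be a symplectic K3 surface, and let $\mathcal F(X)$ be its Fukaya category over $\Lambda=\mathbb C((q^{\mathbb R}))$, in the version used by Sheridan and Smith [SS20b]. Its objects, which we call *branes*, are embedded graded spin Lagrangian surfaces. Each carries a rank one unitary local system, and an almost-complex structure for which it bounds no holomorphic discs and meets no holomorphic spheres. We assume throughout that there is a projective K3 surface $Y$ over $\Lambda$ and a quasi-equivalence

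$$\mathcal F(X)^{perf}\simeq \mathcal D(Y). \tag{1}$$

The Mukai vector then gives identifications

$$K_0(\mathcal F(X)^{perf})\simeq K_0(Y)\simeq \mathrm{CH}_*(Y)=R(Y)\oplus \mathrm{CH}_0(Y)_{\hom},$$

where $R(Y)$ is the Beauville–Voisin subgroup [BV04]. It projects isomorphically to the numerical Grothendieck group $\mathrm{Num}(Y)=\mathsf H\oplus\mathrm{Pic}(Y)$, where $\mathsf H$ is the hyperbolic plane.

The left side of (1) is built in two steps. One first forms the category $\mathcal F(X)^{tw}$ of iterated cones of branes, and then formally adjoins direct summands. Lagrangian cobordism sees only the first step: the Biran–Cornea map [BC14]

$$\eta:\mathrm{Cob}^{unob}(X)\longrightarrow K_0(\mathcal F(X)^{perf})\simeq\mathrm{CH}_*(Y)$$

has image $K_0(\mathcal F(X)^{tw})$. Any comparison of cobordism with rational equivalence must therefore decide which cycles are Lagrangian in the first place.

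The proofs of mirror symmetry for K3 surfaces in [Sei15, SS21, HK25] work with split-generators, and they leave this question open. Finitely many Lagrangians span a finitely generated group, while $\mathrm{CH}_0(Y)$ is infinite-dimensional by Mumford's theorem. The main result of [SS20b] is that the image of $\eta$ is uncountable, provided that some torus is mirror to a skyscraper sheaf. In this paper we determine the image.

### 1.2. Point-like objects

A Maslov-zero Lagrangian torus $T\subset X$ lies in a family of branes $T_z$. Here $z\in H^1(T;\Lambda^*)$ has valuation near zero. The valuation of $z$ records the flux of a nearby torus, and its unitary part records a local system.

**Theorem A.** *Let $T\subset X$ be any Maslov-zero Lagrangian torus, and let $\mathcal N$ be any neighbourhood of $T$. Then $\mathrm{CH}_0(Y)_{\hom}$ is generated by the differences $[T_z]-[T_{z'}]$, where $T_z$ and $T_{z'}$ lie in $\mathcal N$.*

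In particular the cokernel of $\eta$ is finitely generated. We assume nothing about the mirror object of $T$, and we need no Lagrangian fibration of $X$.

### 1.3. Split-closure

**Theorem B.** *Suppose that $\omega$ is Kähler, and that the lattice $[\omega]^\perp\cap H^2(X;\mathbb Z)$ is abstractly isometric to $\mathrm{Num}(Y)$. Then:*

1. *$\mathrm{CH}_*(Y)$ is generated by finitely many Lagrangian spheres together with the small deformations of one Lagrangian torus. In particular $\eta$ is surjective.*
2. *$\mathcal F(X)^{tw}$ is already split-closed, so $\mathcal F(X)^{tw}\simeq\mathcal D(Y)$. Thus every complex of coherent sheaves on $Y$ is an iterated cone of embedded Lagrangian branes.*

The lattice condition is expected to hold for every mirror pair [SS20a, §2.5]. Both it and (1) are proved in [SS20a, SS21] for the following examples.

**Corollary 1.1.** *The conclusions of Theorem B hold for the mirror quartic and the mirror double plane, equipped with ambient-irrational Kähler forms.*

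To our knowledge, neither conclusion was known for any K3 surface. The closest precedents concern flat manifolds: Haug [Hau15] treats the two-torus, and Muñiz-Brea [MB24] treats bielliptic surfaces.

**Remark 1.2.** The mirror pairs of Hacking and Keating [HK25] also satisfy the lattice condition. Their equivalence is stated over $\mathbb C((q))$. Theorem B applies to it once it is extended to $\Lambda$, which we do not carry out here.

### 1.4. Genus

O'Grady's filtration [OG13], extended to all of $\mathrm{CH}_*(Y)$, is

$$\widetilde S_g=\{[y_1]+\dots+[y_g]: y_i\in Y(\Lambda)\}+R(Y).$$

Sheridan and Smith proposed that it is mirror to a filtration by genus [SS20b, §8]. Let $\mathrm{Gen}_g$ be the set of classes which are congruent modulo $R(Y)$ to a sum of connected branes of total genus at most $g$.

**Theorem C.** *If $X$ contains a Maslov-zero Lagrangian torus, then there is an integer $N$ such that $\mathrm{Gen}_g\subset\widetilde S_g\subset \mathrm{Gen}_{Ng}$ for all $g$.*

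The first inclusion is immediate from work of Shen, Yin and Zhao [SYZ20]; the second is new. We do not know whether one can take $N=1$. We also prove nothing about the injectivity of $\eta$.

### 1.5. Comments on the proofs

Let $\mathbb K$ be an algebraically closed field, complete for a non-trivial non-Archimedean absolute value, whose residue field $k$ has characteristic zero. Write $\mathrm{trop}=(-\log|z_1|,-\log|z_2|)$ for the tropicalization map of $(\mathbb G_m^2)^{an}$. For a non-empty convex open set $P\subset\mathbb R^2$, put $U_P=\mathrm{trop}^{-1}(P)$. The three theorems rest on the following.

**Theorem D.** *Let $Y$ be a projective K3 surface over $\mathbb K$, with a non-zero regular two-form $\sigma$. Let $\psi:U_P\to Y^{an}$ be a morphism such that*

$$\psi^*\sigma=\lambda\, d\log z_1\wedge d\log z_2,\qquad \lambda\in\mathbb K^*.$$

*Then there is an integer $N$ such that every point of $Y(\mathbb K)$ is rationally equivalent to a signed sum of at most $N$ points of $\psi(U_P(\mathbb K))$.*

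One should think of $\psi$ as a chart of a non-Archimedean SYZ fibration, in the sense of Kontsevich and Soibelman [KS06], over an arbitrarily small piece of the base. The one-dimensional model is a Tate curve. It is generated by any annulus around its essential loop, although not by a disc.

Call a point *good* if it is rationally equivalent to a combination of points of the chart. We first show that a genus zero piece of a curve is good as soon as its boundary is. We then find curves whose genus is concentrated in the chart. Such a curve passes through most points of $Y$. Through the remaining points there is a pencil of curves with exactly one handle outside the chart. Capping off these handles gives an elliptic surface over a disc. The condition on $\psi^*\sigma$ bounds the degrees of its Weierstrass coefficients. This produces enough rational multisections to rule out an outermost bad fibre.

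To apply Theorem D we need a chart matching points with a family of geometrically distinct tori. The chart constructed in [SS20b] covers only local systems, close to the trivial one, on a single torus. We obtain a larger one by applying the theorem of Shen, Yin and Zhao to the generic member of the family $T_z$.

**Remark 1.3.** Gabber, Liu and Lorenzini [GLL13] move $0$-cycles into the generic part of the special fibre of a regular model. That result does not move a cycle from one component to another, which is the difficulty here. Our treatment of a family of tori as a perfect complex follows [SS20b, §5] and Kartal [Kar21].

### 1.6. Plan

Section 2 sets up the formal properties of good points. Sections 3 and 4 prove Theorem D. Section 5 contains the Floer theory. Theorems A and B are proved in Section 6, and Theorem C in Section 7.

## 2. The hull of an open set

An *extension* of $\mathbb K$ will always be complete and algebraically closed. Analytic spaces are Berkovich spaces, and a tilde denotes reduction. We use the structure theory of analytic curves freely; see [BPR13].

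### 2.1. Openness

Let $Y$ be a smooth connected projective surface over $\mathbb K$, and let $U\subset Y^{an}$ be a non-empty open set. Consider points $p\in Y(\mathbb K')$, over any extension $\mathbb K'$, which are rationally equivalent on $Y_{\mathbb K'}$ to a signed sum of at most $n$ points of $U(\mathbb K')$. Let $\widehat U_n\subset Y^{an}$ be the set of their images, and put $\widehat U=\bigcup_n\widehat U_n$.

**Lemma 2.1.**

1. *The formation of $\widehat U_n$ commutes with extension of $\mathbb K$.*
2. *A $\mathbb K$-point of $\widehat U_n$ is rationally equivalent over $\mathbb K$ to a signed sum of at most $n$ points of $U(\mathbb K)$.*
3. *Every point of $\widehat U$ is interior to some $\widehat U_n$. In particular $\widehat U$ is open.*

*Proof.* Part (1) holds because any two extensions of a complete field embed in a common one.

A relation $[p]=\sum\pm[u_i]$ over $\mathbb K'$ is defined over a finitely generated subfield. So there is a variety $B$ with $\mathbb K(B)\subset\mathbb K'$, and there are morphisms $p,u_i:B\to Y$ satisfying the relation at every point of $B$. The locus $B'\subset B^{an}$ where all the $u_i$ lie in $U$ is open and non-empty. It therefore contains a $\mathbb K$-point, which proves (2).

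If the image of $p$ is Zariski-dense in $Y$, we may shrink $B$ so that $p:B\to Y$ is smooth. Smooth morphisms of varieties induce open maps of analytic spaces, so $p(B')$ is open. This proves (3) for Zariski-dense points.

In general, fix a sufficiently ample linear system, whose smooth members have genus $g$. Let $B_1$ be the variety of tuples $(C,p,p',u_1,\dots,u_g,u_1',\dots,u_g')$ such that:

- $C$ is a smooth member of the system, containing all the points;
- the divisor $\sum u_i'$ is reduced and non-special;
- $p+\sum u_i\sim p'+\sum u_i'$ on $C$.

Forgetting the $u_i'$ is étale, so $p:B_1\to Y$ is smooth.

Given $p$ as above, we may assume that $U(\mathbb K')$ contains a point $u\neq p$ with Zariski-dense image in $Y$. Choose $C$ through $p$ and $u$. Choose $u_i\in C\cap U$ whose sum is reduced and non-special. By the implicit function theorem, each $p'$ in a small disc about $p$ in $C$ determines a point of $B_1$ with all $u_i'\in U$. Take $p'$ over the Gauss point of such a disc. Then $p'$ lies in $\widehat U$ and has Zariski-dense image, so it is interior to some $\widehat U_n$.

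The conditions $u_i,u_i'\in U$ and $p'\in\mathrm{int}\,\widehat U_n$ define an open subset of $B_1^{an}$. Its image under $p$ is an open subset of $\widehat U_{n+2g}$ containing the given point. ∎

### 2.2. Planar curves

Call an affinoid curve *planar* if it is isomorphic to an affinoid domain in the affine line.

**Lemma 2.2.** *Let $C\to Y$ be a morphism from a smooth connected projective curve, and let $\Pi\subset C^{an}$ be a planar affinoid domain. If the Shilov boundary of $\Pi$ maps into $\widehat U$, then so does $\Pi$.*

*Proof.* By Lemma 2.1(1) it is enough to treat a $\mathbb K$-point $p\in\Pi$. Let $Z\subset\Pi$ be the compact set of points which do not map into $\widehat U$.

By Fresnel and Matignon [FM86], every affinoid domain in $C^{an}$ has the form $\{|F|\le1\}$ for a rational function $F$. Write $\Pi$ in this way. Its Shilov boundary is the preimage of the Gauss point, so $F(Z)$ lies in finitely many residue discs. Replace $F$ by a monic polynomial in $F$ with a root in each of these discs and a root at $F(p)$. We then have $F(p)=0$, and $|F|\le\theta$ on $Z$ for some $\theta<1$.

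Since $\Pi$ is planar, the ideal of $p$ in $\mathcal O(\Pi)$ is principal. Functions regular on $C\setminus F^{-1}(\infty)$ are dense in $\mathcal O(\Pi)$. Hence one of them, say $f$, generates this ideal. Choose $\mu\in\mathbb K$ with $\theta<|\mu|<1$, put $G=F/\mu$, and consider

$$h=\frac{f+G^n}{1+G^n},\qquad n\gg0.$$

Where $|F|\ge1$, we have $|h-1|<1$, because $|f|$ is bounded there by a constant times a power of $|F|$. Where $|F|\le\theta$, the functions $G^n$ and $G^n/f$ are regular and small, so $h$ is $f$ times a unit.

Thus the divisor of $h$ is $p$ plus a divisor supported in $\{\theta<|F|<1\}\subset\Pi\setminus Z$. The result follows from Lemma 2.1(2). ∎

Let $S\subset C^{an}$ be a finite non-empty set of type 2 points. Each component $W$ of $C^{an}\setminus S$ has finitely many annular ends. Each end corresponds to a point on the residue curve $\widetilde C_\zeta$ of some $\zeta\in S$. The *genus* $g(W)$ is the genus of the projective curve obtained by capping off every end with a disc.

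A component of genus zero is exhausted by planar affinoids whose Shilov boundaries approach $S$. Since $\widehat U$ is open, we obtain:

**Corollary 2.3.** *If $S$ maps into $\widehat U$, then so does every genus zero component of $C^{an}\setminus S$.*

### 2.3. Counting genus

At a type 2 point $\zeta$, choose a function $t$ of norm one with non-constant reduction. A one-form $\alpha=\phi\,dt/t$ has norm $\|\alpha\|_\zeta=|\phi(\zeta)|$. If this norm is at most one, $\alpha$ has reduction $\tilde\phi\,d\tilde t/\tilde t$ on $\widetilde C_\zeta$. Since $\operatorname{char}k=0$, neither depends on $t$.

**Lemma 2.4.** *Let $C$ have genus $g$. Suppose that there are $n$ regular one-forms on $C$, of norm at most one at each point of $S$, whose reductions on $\bigsqcup_{\zeta\in S}\widetilde C_\zeta$ are linearly independent and have at most simple poles. Then $\sum_W g(W)\le g-n$.*

*Proof.* Let $\mathsf G$ be the bipartite graph whose vertices are the points of $S$ and the components $W$ which are not discs, and whose edges are the ends of those components. Then

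$$g=\sum_{\zeta} g(\widetilde C_\zeta)+b_1(\mathsf G)+\sum_W g(W).$$

The residues of a regular form along the ends of any $W$ sum to zero. To see this, approximate the form by rational forms on the capped curve with poles only in the caps. These annular residues reduce to the residues of the reduced form.

So the reduced forms have no poles in the directions of discs, and their residues define cycles on $\mathsf G$. The forms with at most simple poles and with these two properties make up a space of dimension at most $\sum g(\widetilde C_\zeta)+b_1(\mathsf G)$. ∎

## 3. Curves concentrated in a chart

In Sections 3 and 4 we work in the setting of Theorem D. To *shrink* $P$ is to replace it by a non-empty convex open subset. A function is *small* if its supremum norm is less than one, and $\epsilon$ always denotes a small function.

After shrinking, a given non-zero analytic function on $U_P$ takes the form $\mu z^m(1+\epsilon)$. Hence any proper analytic subset can be avoided by shrinking.

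### 3.1. Normal forms

**Lemma 3.1.** *The image of $\psi$ contains an open set $U\subset Y^{an}$ which is mapped isomorphically onto some $U_{P'}$ by a pair of rational functions $x_1,x_2$. On $U$ we have $\sigma=\lambda'(1+\epsilon)\,d\log x_1\wedge d\log x_2$ with $\lambda'\in\mathbb K^*$.*

*Proof.* The map $\psi$ is étale, since $\psi^*\sigma$ is nowhere zero. Let $M\subset\mathbb Z^2$ be the group of exponents $m$ such that some rational function on $Y$ pulls back to $z^m(1+\epsilon)$. This group can only grow when $P$ is shrunk, so we may assume that it is stable under shrinking.

After a monomial change of coordinates, $M$ has a basis $d_ie_i$, where $1\le i\le r$ and $r\le2$. Choose rational functions $x_i$ pulling back to $z_i^{d_i}(1+\epsilon_i)$. The substitution $z_i\mapsto z_i(1+\epsilon_i)^{1/d_i}$ is an automorphism of $U_P$, and it multiplies $d\log z_1\wedge d\log z_2$ by a function $1+\epsilon$. So we may assume that $\psi^*x_i=z_i^{d_i}$.

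Let $h$ be any rational function on $Y$, and shrink so that $\psi^*h$ is a Laurent series. All its exponents lie in $M$. Otherwise, after subtracting a suitable Laurent polynomial in the $x_i$ and shrinking again, we would obtain a rational function whose dominant exponent is not in $M$.

Since $\psi$ is étale, it follows that $r=2$. It also follows that $\psi$ descends to the quotient of $U_P$ by $\mu_{d_1}\times\mu_{d_2}$. After shrinking, the descended map is étale and has left inverse $(x_1,x_2)$. Hence it is an open immersion. ∎

We rename $x_i$ and $P'$ as $z_i$ and $P$, identify $U$ with $U_P$, and scale $\sigma$ so that $\lambda'=1$. We will prove:

**Proposition 3.2.** $\widehat U=Y^{an}$.

Theorem D follows from this, by Lemma 2.1 and the compactness of $Y^{an}$.

Choose a line bundle $\mathcal L$ which is the square of a very ample one, and which has a non-zero section $s$ such that $sz_1$, $sz_2$ and $sz_1z_2$ are also regular sections. After shrinking, $s$ trivialises $\mathcal L$ on $U$, so $V=H^0(Y,\mathcal L)$ becomes a space of functions on $U$. Its dimension is $g+1$, where $g$ is the genus of a smooth curve in $|\mathcal L|$.

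**Lemma 3.3.** *After shrinking, $V$ has a basis $s_m=z^m(1+\epsilon_m)$ indexed by a set $\mathcal M\subset\mathbb Z^2$ which contains $\{0,1\}^2$.*

*Proof.* Start with $1,z_1,z_2,z_1z_2$, and suppose that some of the $s_m$ have been found. The matrix of coefficients of the corresponding monomials $z^{m'}$ in these $s_m$ is invertible. So any section outside their span can be corrected to make all those coefficients vanish. After shrinking, the corrected section has a dominant monomial, which is necessarily new. ∎

By Lemma 2.1(1), it suffices to show that a given $\mathbb K$-point $p$ lies in $\widehat U$. For the same reason we may assume that $\mathbb K$ is spherically complete with $|\mathbb K^*|=\mathbb R_{>0}$. We rescale the $z_i$ and the $s_m$ so that $0\in P$.

### 3.2. Initial forms

Let $f\in V$ define a smooth curve $C$. Each $s\in V$ gives a regular one-form $\alpha_s=\operatorname{Res}_C(s\sigma/f)$.

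For $\beta\in P$, let $\|\cdot\|_\beta$ be the supremum norm on $\mathrm{trop}^{-1}(\beta)$. After rescaling, $f$ reduces there to a Laurent polynomial $\tilde f$. Say that $f$ is *non-degenerate at $\beta$* if the Newton polygon $\tau$ of $\tilde f$ is two-dimensional, and $\tilde f$ cuts out a smooth curve transverse to the boundary in the toric surface of $\tau$.

In that case $C\cap\mathrm{trop}^{-1}(\beta)$ is an affinoid with good connected reduction. Its Shilov point $\zeta$ lies in $U$. If $\|s\|_\beta\le\|f\|_\beta$, then $\|\alpha_s\|_\zeta\le1$, and $\alpha_s$ reduces to

$$\operatorname{Res}\bigl(\tilde s\;d\log z_1\wedge d\log z_2/\tilde f\bigr), \tag{2}$$

where $s$ is rescaled in the same way as $f$. This is where the hypothesis on $\sigma$ enters.

Suppose that $\tilde s$ is supported in $\tau$. Then the form (2) has at most simple poles, by adjunction. It vanishes only if $\tilde s$ is a scalar multiple of $\tilde f$.

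### 3.3. General points

Let $\Delta$ be the convex hull of $\mathcal M$. Let $\tilde p\in\mathbb P(k^{\mathcal M})$ be the reduction of the point $[s_m(p)]$.

**Lemma 3.4.** *If $\tilde p$ is not the coordinate point associated with a vertex of $\Delta$, then $p\in\widehat U$.*

*Proof.* The initial forms at $0$ of sections vanishing at $p$ are the linear combinations of the $z^m$ defining hyperplanes through $\tilde p$. By hypothesis, a general one has Newton polygon $\Delta$.

Each positive-dimensional orbit in the toric surface of $\Delta$ maps to $\mathbb P(k^{\mathcal M})$ by an unramified map. So a general hyperplane through $\tilde p$ is transverse to each orbit. We may therefore choose $f$, non-degenerate at $0$, whose zero locus $C$ is smooth and contains $p$.

The sections $s_m$ give $g$ independent forms (2). By Lemma 2.4, every component of $C^{an}\setminus\{\zeta\}$ has genus zero. Now apply Corollary 2.3. ∎

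### 3.4. The remaining points

From now on, assume that there is a vertex $m_0$ of $\Delta$ such that $|s_m(p)|<|s_{m_0}(p)|$ for all $m\in\mathcal M'=\mathcal M\setminus\{m_0\}$. The convex hull $\Delta'$ of $\mathcal M'$ is two-dimensional, because $\mathcal M\supset\{0,1\}^2$.

Choose units $\lambda_m$ with general reductions, and consider the pencil

$$C_c=\{f_c=0\},\qquad f_c=\sum_{m\in\mathcal M'}\lambda_ms_m-c\,s_{m_0}.$$

The point $p$ lies on $C_{c_0}$ for some $c_0$ with $|c_0|<1$.

A small perturbation of the $s_m$ affects nothing so far. So we may assume that the pencil is Lefschetz and that $C_{c_0}$ is smooth. All its members are then irreducible. Indeed, a reducible member $C'+C''$ would have $C'\cdot C''=1$, so that $\mathcal L\cdot C'=(C')^2+1$ would be odd.

For $|c|<1$, the section $f_c$ is non-degenerate at $0$, with Newton polygon $\Delta'$. Let $\zeta_0\in C_c^{an}$ be the corresponding point. The sections $s_m$ with $m\in\mathcal M'$ give $g-1$ independent forms (2), so Lemma 2.4 yields:

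**Lemma 3.5.** *If $|c|<1$ and $C_c$ is smooth, the components of $C_c^{an}\setminus\{\zeta_0\}$ have total genus at most one.*

For an edge $e$ of $\Delta'$, let $n_e$ be the primitive inward normal, and put $h_e=\langle n_e,e\rangle-\langle n_e,m_0\rangle$. Call $e$ *visible* if $h_e>0$. At least one edge is visible, since $m_0\notin\Delta'$.

Suppose that $e$ is visible and that $|c|<1$ is close to $1$. Then the point $\beta_e=-(\log|c|)\,n_e/h_e$ lies in $P$. The initial form of $f_c$ at $\beta_e$ consists of the terms on $e$ and the term at $m_0$. It is non-degenerate, because the polynomial attached to $e$ has simple roots. Its Newton polygon is the triangle spanned by $e$ and $m_0$. Let $\zeta_e$ be the corresponding point of $C_c^{an}$. It has genus zero if $h_e=1$.

**Lemma 3.6.** *There is an $r_0<1$ with the following property. If $r_0<|c|<1$, then $C_c$ is smooth, and every component of the complement of $\{\zeta_0\}\cup\{\zeta_e: e\text{ visible}\}$ in $C_c^{an}$ has genus zero. In particular $C_c^{an}$ maps into $\widehat U$.*

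*Proof.* Choose $r_0$ so that there are no singular members in this range and all the $\beta_e$ lie in $P$. Consider the $g+1$ summands of $f_c$. At each of the points $0$ and $\beta_e$, each summand either has smaller norm than $f_c$ or reduces to a term of its initial form. The associated one-forms therefore have norm at most one, and their reductions have at most simple poles.

Suppose that a $k$-linear combination of these reductions vanishes. Its coefficients are then constant on $\mathcal M'$, and constant on $(e\cap\mathcal M)\cup\{m_0\}$ for each visible $e$. So they are all equal. Thus there are $g$ independent reductions, and Lemma 2.4 and Corollary 2.3 apply. ∎

The lemma holds equally for $c$ in any extension of $\mathbb K$.

## 4. Elliptic surfaces over a disc

### 4.1. Capping off

Let $\mathcal C\to\mathbb P^1$ be the blow-up of $Y$ along the base locus of the pencil. Fix $r$ with $\max(r_0,|c_0|)<r<1$. Put $D=\{|c|\le r\}$, and let $\mathcal C_D$ be the part of $\mathcal C^{an}$ over $D$.

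For an edge $e$ of $\Delta'$, choose monomial coordinates $(u,v)$, where $u$ is parallel to $e$ and the exponent of $v$ pairs to $1$ with $n_e$. Up to a monomial factor, $f_c$ is the edge polynomial in $u$ plus terms of smaller norm on the region

$$|u|=1,\qquad\rho<|v|<1.$$

This holds for $\rho$ close to $1$. If $e$ is visible and $|c|>r_0$, it holds with $\rho=|c|^{1/h_e}$.

By Hensel's lemma, each root $i$ of the reduced edge polynomial gives an annulus in $C_c^{an}$ with coordinate $v$. In the visible case just described, this annulus joins $\zeta_0$ to $\zeta_e$.

Fix one $\rho$ that works for all edges and all $c\in D$. We obtain disjoint open subsets

$$A_i\simeq\{\rho<|v|<1\}\times D\ \subset\ \mathcal C_D.$$

Together with $\mathcal C_D\cap\mathrm{trop}^{-1}(0)$, they form an open subset of $\mathcal C_D$. Remove $\mathcal C_D\cap\mathrm{trop}^{-1}(0)$, and glue in

$$B_i=\{v\in\mathbb P^1:|v|>\rho\}\times D$$

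along each $A_i$. The result is compact, separated, and has no boundary relative to $D$. So it is a proper flat family of curves over $D$, with regular total space.

Since every $C_c$ is irreducible, every irreducible component of every fibre meets one of the sections $\{v=\infty\}$. Their sum is therefore relatively ample. By relative GAGA [Con06], the family comes from a regular projective scheme over the principal ideal domain $\mathcal O(D)$.

Assume from now on that $p\notin\widehat U$. Let $\mathcal E$ be the connected component of the family which contains $p$. It has a section, so its fibres $E_c$ are connected. When $C_c$ is smooth, $E_c$ is the capping of a component $W_c$ of $C_c^{an}\setminus\{\zeta_0\}$. By Lemma 3.5 and Corollary 2.3, its genus is exactly one.

Choose a minimal Weierstrass model

$$\mathcal W:\quad y^2=x^3+a(c)x+b(c),\qquad a,b\in\mathcal O(D).$$

There is a birational morphism $\mathcal E\to\mathcal W$, which is an isomorphism on smooth fibres. The form $\vartheta=dx/y$ is a regular section of $\omega_{\mathcal E/D}$ [Liu02, §9.4].

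Put $\nu=\max(|a|^{1/4},|b|^{1/6})$. The skeleton of a smooth fibre is a circle or a single point of genus one. The form $\vartheta$ has norm $1/\nu(c)$ along it.

### 4.2. A degree bound

Let $\xi$ be the Gauss point of a closed disc of positive radius contained in $\{|c|\le r_0\}$. Choose an affine coordinate $t$ in which this disc is $\{|t|\le1\}$. Rescale $x$ and $y$ so that $\nu(\xi)=1$. Then $a$ and $b$ reduce to polynomials $\tilde a,\tilde b\in k[t]$, not both zero.

**Lemma 4.1.** *We have $\deg\tilde a\le4$ and $\deg\tilde b\le6$. Moreover, $(\tilde a,\tilde b)$ is not of the form $(a_4(t-t_0)^4,\,b_6(t-t_0)^6)$ with $4a_4^3+27b_6^2\ne0$.*

*Proof.* For $r_0<s<r$, let $\xi_s$ be the Gauss point of $\{|c|\le s\}$. Let $c$ be a point over $\xi_s$, rational over an extension. By Lemma 3.6, the skeleton of $E_c$ contains some $\zeta_e$. Otherwise it would lie in the capping of a genus zero component.

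Let $i$ be a root attached to that edge $e$. The annulus joining $\zeta_0$ to $\zeta_e$, together with its cap, is an open disc $\{|v|>s^{1/h_e}\}\subset E_c^{an}$ with boundary point $\zeta_e$. On this disc $\vartheta/d(1/v)$ is a unit, so it has constant norm. Let $\gamma_i\in\mathcal O(D)$ be its value along $v=\infty$. Computing the norm of $\vartheta$ at $\zeta_e$ in two ways gives

$$\nu(\xi_s)=s^{1/h_e}\big/\,|\gamma_i(\xi_s)|. \tag{3}$$

There are finitely many roots $i$. The functions $\log\nu(\xi_s)$ and $\log|\gamma_i(\xi_s)|$ are piecewise linear in $\log s$, and the second is non-decreasing. So there is an open interval $I\subset(r_0,r)$ on which they are linear, and on which a single $i$ occurs for infinitely many $s$. By (3), the slope of $\log\nu$ on $I$ is at most $1/h_e\le1$.

Along the path of growing discs which starts at $\xi$ and passes through $I$, the function $\log\nu$ is convex in the logarithm of the radius. Its initial slope is $\max(\deg\tilde a/4,\deg\tilde b/6)$. This proves the degree bounds.

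Suppose that $(\tilde a,\tilde b)$ has the excluded form, and translate $t$ so that $t_0=0$. The slope is then $1$ along the whole path, which forces $h_e=1$. In the interior of the path, every term of $a$ of degree other than $4$ has norm strictly less than $\nu^4$. Likewise, every term of $b$ of degree other than $6$ has norm strictly less than $\nu^6$.

So the reduced coefficients at each $\xi_s$ with $s\in I$ are $(a_4t^4,b_6t^6)$, and $E_c$ has good reduction. Its skeleton is then a single point of genus one. This is impossible, because for some such $s$ the skeleton contains the genus zero point $\zeta_e$. ∎

### 4.3. Rational multisections

Let $\widetilde{\mathcal W}\to\mathbb A^1_k$ be the family of projective cubics $y^2=x^3+\tilde ax+\tilde b$. It is an integral surface.

**Lemma 4.2.** *Over some extension of $k$, there is a smooth affine rational curve $\Gamma$ and a morphism from $\Gamma$ to the smooth locus of $\widetilde{\mathcal W}$ such that:*

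- *$\Gamma$ is finite over $\mathbb A^1$;*
- *the generic point of $\Gamma$ lies over the generic point of $\widetilde{\mathcal W}$.*

*Proof.* If $\tilde a$ and $\tilde b$ are constant, take the constant section through a generic point of the cubic. Assume that they are not both constant.

Suppose that the discriminant vanishes identically. The equation is then $y^2=(x-h)^2(x+2h)$, where $h\in k[t]$ has degree $1$ or $2$ by Lemma 4.1. The singular locus lies in $\{x=h\}$. For $\mu$ transcendental over $k$, the curve $x=h(t)+\mu$ is the smooth conic $y^2=\mu^2(\mu+3h(t))$. It has the required properties.

Otherwise, regard $\tilde a$ and $\tilde b$ as binary forms of degrees $4$ and $6$. By Lemma 4.1, there is no point of $\mathbb P^1$ at which they vanish to orders at least $4$ and $6$ respectively. The equation therefore defines a del Pezzo surface in $\mathbb P(1,1,2,3)$ with only du Val singularities.

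Keel and McKernan proved that the smooth locus of a del Pezzo surface with quotient singularities is rationally connected [KM99]; see also [Xu12]. So the smooth locus contains a complete rational curve through the generic point. Lift its normalisation to the blow-up of the anticanonical base point, which is the Weierstrass surface over $\mathbb P^1$. The function $t$ is non-constant on it, since the generic fibre has genus one. Let $\Gamma$ be the preimage of $\mathbb A^1$. ∎

The lifts of these curves are only analytic, so we need an approximation theorem.

**Theorem 4.3** (Elkik; see [GR03, Proposition 5.4.21]). *Let $A$ be a ring which is henselian along a non-zero-divisor $\pi$, and let $\widehat A$ be its $\pi$-adic completion. If $\mathcal X$ is smooth and quasi-projective over $A[1/\pi]$, then $\mathcal X(A[1/\pi])$ is dense in $\mathcal X(\widehat A[1/\pi])$.*

Let $\Pi$ be a connected planar affinoid. Apply the theorem to the henselisation of an integral model of $\mathcal O(\Pi)$ generated by rational functions. This henselisation is a colimit of étale algebras with the same completion. It follows that any morphism $\Pi\to\mathcal C^{an}$ is a uniform limit of restrictions of algebraic morphisms $C'\to\mathcal C$. Here $C'$ is a smooth projective curve containing $\Pi$ as an affinoid domain.

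### 4.4. Proof of Theorem D

It remains to derive a contradiction from the assumption $p\notin\widehat U$.

Fix $\rho'\in(\rho,1)$, and remove from $\mathcal E$ the subsets $\{|v|>\rho'\}\subset B_i$. This leaves a compact analytic domain $\mathcal E^\flat$, which is also a domain in $\mathcal C_D$. Let $Z\subset\mathcal E^\flat$ be the compact set of points which do not map into $\widehat U$. It contains $p$.

By Lemma 3.6, the image $Z_D\subset D$ of $Z$ lies in $\{|c|\le r_0\}$. The radius function on $D$ is upper semicontinuous, so it attains a maximum on $Z_D$ at some point $\xi$.

Suppose that this maximum is zero. Take an algebraic curve through $p$ which is transverse to the fibre, and a small closed disc about $p$ in this curve. The boundary of the disc lies over a point of positive radius, so it is not in $Z$. Lemma 2.2 gives $p\in\widehat U$, a contradiction.

Hence $\xi$ has type 2, and we use the notation of Sections 4.2 and 4.3. Let $w\in\mathcal E$ be the point which reduces to the generic point of $\widetilde{\mathcal W}$. It lies on the skeleton of the fibre over $\xi$. In particular it lies in none of the $B_i$, so $\mathcal E^\flat$ is a neighbourhood of $w$ in $\mathcal C^{an}$.

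*Step 1: lifting the multisection.* Work over an extension whose residue field is large enough for Lemma 4.2. Lift $\Gamma$ to a smooth affine formal curve. Its generic fibre $\Pi$ is a closed disc with finitely many residue discs removed. Let $\zeta_\Pi$ be its Gauss point.

The rescaled Weierstrass equation defines a formal model which is smooth along the image of $\Gamma$. Since $\Gamma$ is affine, the morphism of Lemma 4.2 lifts to a morphism $\Pi\to\mathcal W$. As $\Pi$ is a smooth curve which does not map into a fibre, this lifts in turn to $\phi:\Pi\to\mathcal E$. The point $\phi(\zeta_\Pi)$ lies over $w$.

Let $\Pi^\flat$ be the component of $\phi^{-1}(\mathcal E^\flat)$ containing $\zeta_\Pi$. It is a planar affinoid and a neighbourhood of $\zeta_\Pi$ in $\Pi$. Its other Shilov points map into the loci $\{|v|=\rho'\}$, and hence into $U$.

*Step 2: the point $w$ maps into $\widehat U$.* Approximate $\phi|_{\Pi^\flat}$ by an algebraic morphism $\phi':C'\to\mathcal C$.

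The point $w$ is the Shilov point of an affinoid domain in $\mathcal E^\flat$ with good reduction, namely the tube over a small affine open subset of $\widetilde{\mathcal W}$. If the approximation is close enough, $\phi$ and $\phi'$ induce the same map from the generic point of $\Gamma$ to that reduction. Then $\phi'(\zeta_\Pi)$ still lies over $w$, and $t\circ\phi'$ still reduces to the function $t$ on $\Gamma$. We may also assume that the other Shilov points still map into $U$.

Enlarge $\Pi^\flat$ inside $(C')^{an}$ by attaching a thin annulus in each direction at $\zeta_\Pi$ that corresponds to a puncture of $\Gamma$. The result is again a planar affinoid, and $\zeta_\Pi$ is no longer one of its Shilov points.

The function $t$ has a pole at every puncture. So the new Shilov points map into $\mathcal E^\flat$, over points of $D$ whose radius exceeds that of $\xi$. By the choice of $\xi$, they map into $\widehat U$. Lemma 2.2 now shows that $w$ maps into $\widehat U$.

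*Step 3: the fibre over $\xi$.* Let $c$ be a point over $\xi$, rational over an extension. The curve $C_c$ is smooth, and the skeleton of $E_c$ contains a point over $w$. Removing this point from $W_c$ leaves only components of genus zero. By Corollary 2.3, all of $W_c$ maps into $\widehat U$. Thus $\xi\notin Z_D$, which is a contradiction.

This proves Proposition 3.2, and with it Theorem D. ∎

## 5. Families of tori

We return to the setting of (1), with $\mathbb K=\Lambda$. Fix finitely many connected branes $L_j$ which split-generate, and let $\mathcal V$ be the full subcategory on them.

### 5.1. Floer-theoretic input

Let $T$ be a Maslov-zero Lagrangian torus, and choose a basis of $H^1(T;\mathbb Z)$. Let $A\subset H^1(T;\mathbb R)$ be a small rational polygon around the origin. Let $\mathcal R$ be the affinoid algebra of $\mathrm{trop}^{-1}(A)$. We use two standard properties of the Fukaya category.

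**(F1)** If $A$ is small enough, the Yoneda modules of the $T_z$ over $\mathcal V$ are the fibres of an $\mathcal R$-linear module whose values are finite free $\mathcal R$-modules. This is due to Fukaya and Abouzaid [Fuk10, Abo14]; see [SS20b, §4.3]. The Kodaira–Spencer class of $\sum\xi_iz_i\partial_{z_i}$ is $\xi\in H^1(T;\Lambda)=\mathrm{Hom}^1(T_z,T_z)$. Indeed, the first-order deformation in this direction is the same torus with the rank two local system classified by $\xi$; compare [Fuk10, Lemma 13.1].

**(F2)** For a connected brane $L$, the algebra $\mathrm{Hom}^*(L,L)$ is $H^*(L;\Lambda)$. If $f:L\to L'$ and $f':L'\to L$ have total degree two, then $\int_Lf'f=\pm\int_{L'}ff'$. This is Poincaré duality in Floer theory [Sei08, §12e].

The category $\mathcal V$ is Morita equivalent to $\mathcal D(Y)$, so it is homologically smooth. A module over $\mathcal V\otimes\mathcal R$ whose values are perfect over $\mathcal R$ is therefore perfect [TV07, Lemma 2.8]. Thus (F1) gives a perfect complex $\mathcal P$ on $Y\times\operatorname{Spec}\mathcal R$, whose fibre at $z$ is mirror to $T_z$.

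### 5.2. The symplectic form on the family

Fix an isomorphism $H^2(Y,\mathcal O_Y)\simeq\Lambda$. A family $\mathcal Q$ of perfect complexes on $Y$, parametrised by a smooth affinoid, determines a two-form on the parameter space:

$$\sigma_{\mathcal Q}(\xi,\xi')=\operatorname{tr}\bigl(KS(\xi)\circ KS(\xi')\bigr).$$

This is Mukai's form; see [HL10, Chapter 10]. Up to a constant, it is a Künneth component of the second Atiyah–Chern character. It is therefore additive, and depends only on the class of $\mathcal Q$ in $K_0$.

It vanishes for constant families. For the family of skyscraper sheaves along a map $\psi$, it equals $\psi^*\sigma$, where $\sigma$ is a fixed non-zero two-form on $Y$.

**Lemma 5.1.** *We have $\sigma_{\mathcal P}=\lambda\,d\log z_1\wedge d\log z_2$ for some $\lambda\in\Lambda^*$.*

*Proof.* For a connected brane $L$, the trace on the one-dimensional space $\mathrm{Hom}^2(L,L)$ equals $\lambda_L\int_L$, for some $\lambda_L\neq0$.

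Suppose that $\mathrm{Hom}^*(L,L')\ne0$. Serre duality provides $f$ and $f'$ with $\operatorname{tr}(f'f)\neq0$. The trace and the integral are both symmetric up to sign, so $\lambda_L=\pm\lambda_{L'}$.

Each $T_z$ has non-zero Floer cohomology with some $L_j$. Hence $\lambda_{T_z}$ takes only finitely many values. By (F1) and (F2), the coefficient of $\sigma_{\mathcal P}$ at $z$ is $\pm\lambda_{T_z}$. This coefficient is analytic in $z$, so it is constant. ∎

### 5.3. Matching points with tori

**Theorem 5.2** (Shen–Yin–Zhao [SYZ20, Theorem 0.1]). *Let $E$ be an object of the derived category of a complex projective K3 surface $Y$, with $\dim\mathrm{Ext}^1(E,E)\le2d$. Then there are points $y_1,\dots,y_d$ such that $[E]\equiv\sum_i[\mathcal O_{y_i}]$ modulo $R(Y)$.*

The original statement concerns $c_2(E)$. It is equivalent to this one, because O'Grady's filtration is stable under negation [OG13, Corollary 1.7]. It applies over any field abstractly isomorphic to $\mathbb C$.

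We also need a form of the Newton–Puiseux theorem.

**Lemma 5.3.** *Any monic polynomial with coefficients in $\mathcal O(U_P)$ splits into linear factors after shrinking $P$ and adjoining roots of $z_1$ and $z_2$.*

*Proof.* We induct on the degree $d\geq 2$. After a translation, the polynomial is $t^d+\sum_{j\ge2}a_jt^{d-j}$. We may assume that the $a_j$ are not all zero.

Shrink so that each non-zero $a_j$ is a monomial times $1+\epsilon$. Shrink further so that any two of the affine functions $\frac1j\log|a_j|$ on $P$ are either identical or nowhere equal. Rescale $t$ by the fractional monomial which realises the largest of them. After shrinking once more, every coefficient is a constant of norm at most one plus a small function.

The reduced polynomial over $k$ is not $t^d$, and its coefficient of $t^{d-1}$ vanishes. Since $\operatorname{char}k=0$, it has two distinct roots. Hensel's lemma then gives a non-trivial factorisation. ∎

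**Proposition 5.4.** *There exist an integer $n\geq1$, a non-empty convex open set $P$ with $nP\subset A$, a class $\kappa\in R(Y)$, and a morphism $\psi:U_P\to Y^{an}$ satisfying the hypothesis of Theorem D, such that*

$$[T_{w^n}]=\kappa+[\mathcal O_{\psi(w)}]\qquad\text{for all }w\in U_P(\Lambda). \tag{4}$$

*Proof.* Let $F$ be the fraction field of $\mathcal R$. Its algebraic closure $\bar F$ is abstractly isomorphic to $\mathbb C$. By (F2) and semicontinuity, $\dim\mathrm{Ext}^1(\mathcal P_{\bar F},\mathcal P_{\bar F})\le2$. Theorem 5.2 gives

$$[\mathcal P_{\bar F}]=\kappa+[\mathcal O_y],$$

where $y\in Y(\bar F)$ and $\kappa\in R(Y_{\bar F})=R(Y)$.

The point $y$ and this relation are defined over a finite extension $F'$ of $F$. By Lemma 5.3, $F'$ embeds over $F$ in the fraction field of the affinoid algebra $\mathcal R_1$ of a smaller polygon domain, with coordinates $w_i=z_i^{1/n}$.

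The point and the relation spread out over $\mathcal R_1[1/h]$ for some $h\ne0$. After shrinking, $h$ is a unit. We obtain a morphism $\psi$ and an identity of classes of families, whose fibres give (4).

Finally, the additivity of Mukai's form and Lemma 5.1 give

$$\psi^*\sigma=n^2\lambda\,d\log w_1\wedge d\log w_2. \qquad ∎$$

## 6. Proofs of Theorems A and B

### 6.1. Zero-cycles

*Proof of Theorem A.* Choose $A$ so small that all the $T_z$ lie in $\mathcal N$. They are the fibres of a family over a connected base, so they have the same numerical class. Their differences therefore lie in $\mathrm{CH}_0(Y)_{\hom}$.

Conversely, by Proposition 5.4 and Theorem D, any $0$-cycle of degree zero is rationally equivalent to a sum of differences $[\psi(w)]-[\psi(w')]$. By (4), each such difference equals $[T_{w^n}]-[T_{(w')^n}]$. ∎

### 6.2. Numerical classes

The next lemma is well known; for spheres see [SS20a, §3.2].

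**Lemma 6.1.** *Suppose that $\omega$ is Kähler. Let $\gamma\in[\omega]^\perp\cap H^2(X;\mathbb Z)$ be primitive, with $\gamma^2=-2$ or $\gamma^2=0$. Then $\gamma$ is represented by a Maslov-zero Lagrangian sphere or torus, respectively.*

*Proof.* Choose orthogonal real classes $a,b\in[\omega]^\perp$ with $a^2=b^2=[\omega]^2$ and $a\cdot\gamma\ne0$, taking $b$ very general subject to $b\cdot\gamma=0$. The integral classes orthogonal to both $[\omega]$ and $b$ are then the multiples of $\gamma$.

By surjectivity of the period map, there is a marked K3 surface with period $a+ib$ and Kähler class $[\omega]$. Marked K3 surfaces with this Kähler class form two connected families, exchanged by conjugating the period. So, replacing $b$ by $-b$ if necessary, Moser's theorem identifies this surface symplectically with $(X,\omega)$, compatibly with the markings.

Hyperkähler rotation, with respect to the Ricci-flat metric, gives a K3 surface with Picard group $\mathbb Z\gamma$. On it, $\pm\gamma$ is the class of a smooth rational curve or a smooth elliptic curve. That curve is special Lagrangian before the rotation. ∎

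*Proof of Theorem B.* Let $\ell_j$ be a basis of $\mathrm{Pic}(Y)$. The lattice $\mathsf H\oplus\mathrm{Pic}(Y)$ has the basis

$$(0,1,0),\qquad(1,-1,0),\qquad(1,-1-\ell_j^2/2,\ \ell_j).$$

The first vector is isotropic and the others have square $-2$. By the hypothesis and Lemma 6.1, the lattice $[\omega]^\perp\cap H^2(X;\mathbb Z)$ has a basis represented by one torus $T$ and finitely many spheres.

Since $\chi(L,L')=-[L]\cdot[L']$, the Mukai vectors of these branes have the same Gram matrix as their homology classes. The two lattices have the same rank and discriminant. So these Mukai vectors form a basis of $\mathrm{Num}(Y)$. Together with Theorem A for $T$, this proves (1).

For (2), we use Thomason's theorem [Tho97]. It states that an object of a triangulated category lies in a given dense, strictly full triangulated subcategory if and only if its class in $K_0$ comes from that subcategory. By (1), every class comes from $\mathcal F(X)^{tw}$. So every object of $\mathcal F(X)^{perf}$ is quasi-isomorphic to a twisted complex. ∎

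## 7. The O'Grady filtration

*Proof of Theorem C.* By (F2), a connected brane of genus $d$ has $\dim\mathrm{Hom}^1(L,L)=2d$. By Theorem 5.2, its class lies in $\widetilde S_d$. Since $\widetilde S_d+\widetilde S_{d'}\subset\widetilde S_{d+d'}$, we obtain $\mathrm{Gen}_g\subset\widetilde S_g$.

For the other inclusion, let $N$ be the integer given by Theorem D for the morphism of Proposition 5.4. By (4), the class of any point of $Y$ is congruent modulo $R(Y)$ to a signed sum of at most $N$ tori. The signs can be absorbed by shifting the gradings. Hence $\widetilde S_g\subset\mathrm{Gen}_{Ng}$. ∎

**Remark 7.1.** The proof shows that the tori in the second inclusion can all be taken in a prescribed neighbourhood of any given Maslov-zero torus, with $N$ depending on that neighbourhood. One could take $N=1$ if every point of $Y$ were rationally equivalent to a single point of the chart. Our argument does not give this.
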